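\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\CRM}{\mathrm{CRM}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\W}{\mathsf{W}}

\title{Exact conditional sampling for Hierarchical Spike and Slab\\ Indian Buffet processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical Indian Buffet processes (HIBP) are priors for sparse matrices whose rows share features within and across groups. James, Lee and Pandey showed how to sample any spike and slab HIBP exactly, by writing the entries of each feature as sums of latent vectors. Their likelihood, posterior and predictive formulas involve these vectors, and the problem of recovering them from the observed sums has remained open outside cases of Poisson type. We give the conditional form of their sampling theorem for all count-valued slabs and determine its cost. For a feature with total count $N$, the likelihood and an exact posterior draw take $\exp(O(\sqrt N))$ operations. For the Bernoulli HIBP, with arbitrary L\'evy densities and arbitrary data, an exact draw takes expected time $\exp(O(\log^2\ell))$, where $\ell$ is the length of the input. Under the randomized exponential time hypothesis both exponents are optimal up to a constant factor, even for approximate sampling. In particular, under this hypothesis no polynomial-time posterior sampler covers all Bernoulli HIBP.
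\end{abstract}

\section{Introduction}
The Indian Buffet process (IBP) of Griffiths and Ghahramani~\cite{GG} is a prior for binary matrices with one row per customer and an unbounded number of features. Thibaux and Jordan~\cite{TJ} represented it through a beta process and introduced a hierarchical version (HIBP), in which several groups of customers draw on a common random stock of features. James~\cite{James} replaced the Bernoulli entries of the IBP by arbitrary spike and slab variables. James, Lee and Pandey~\cite{JLP21} then developed the distribution theory of the corresponding hierarchies; see~\cite{Mas} for earlier posterior representations with integer entries. The main result of~\cite{JLP21}, their Theorem~3.1, samples the marginal law of any such HIBP exactly. It generates a Poisson number of features and obtains the entries of each feature in each group as a sum of latent vectors. We call these vectors the \emph{parts} of the feature.

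The likelihood, posterior and prediction rules of~\cite{JLP21} are expressed through the parts, but the matrix records only their sums. The later paper~\cite[Theorem~4.1]{JLP23} makes this obstacle explicit. It reduces the posterior to the conditional law of the parts given the sums, and leaves open how to handle that law in general. The problem is solved in~\cite{JLP23,JLP25} for Poisson slabs, and for Bernoulli slabs with one customer per group. In those cases only the total count of each group matters. Catalano and Del Sole~\cite{CD} remove similar latent variables from normalized hierarchical random measures. None of these results covers the Bernoulli HIBP with several customers per group.

In this work we sample the representation of~\cite{JLP21} exactly, conditionally on an arbitrary observed matrix, and we find the cost of doing so. Write $N$ for the total count of a feature and $\ell$ for the length of the input. The costs per feature are as follows, where ETH is the randomized exponential time hypothesis.
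\begin{center}
\begin{tabular}{lll}
Slab & Exact conditional draw & Lower bound under ETH\\ \hline
Poisson & polynomial \cite{JLP23,JLP25} & \\
Bernoulli & $\exp(O(\log^2\ell))$ & $\exp(\Omega(\log^2\ell))$\\
Any count-valued slab & $\exp(O(\sqrt N))$ & $\exp(\Omega(\sqrt N))$
\end{tabular}
\end{center}
The Bernoulli row is our main contribution. The lower bounds concern the whole classes, with the L\'evy densities as part of the input. They apply to approximate samplers as well, and hence to Markov chain methods.

\subsection{Outline}
Section~2 describes the model and the conditional law to be sampled. Section~3.1 states the sampling result, Theorem~\ref{thm:main}. Section~3.2 deduces exact posterior and predictive sampling, of which~\cite[Theorem~3.1]{JLP21} is the case with no observations. Sections~3.3 and~3.4 prove the theorem for general and for Bernoulli slabs. Section~4 proves the matching lower bounds, Theorem~\ref{thm:lower}, and ends with the questions that remain open.

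\subsection{Related computational work}
In the Bernoulli case the parts of a feature in one group form a binary matrix with known row sums. Miller and Harrison~\cite{MH} count and sample matrices with both margins fixed by a recursion on histograms of the margins, and Section~3.3 follows that idea. See~\cite{OAI} for recent polynomial-time results with both margins fixed. In our problem the number of columns and their sums are unknown and carry weights.

Given the jumps of the underlying random measure, the row sums have a Poisson binomial law. Daskalakis and Papadimitriou~\cite{DP} and Diakonikolas, Kane and Stewart~\cite{DKS1,DKS2} approximate such laws in total variation by matching logarithmically many power sums. Lemma~\ref{lem:key} is a version of their argument. A likelihood needs relative accuracy, also far in the tails, and Proposition~\ref{prop:sweep} supplies this. Our lower bound is related in spirit to the hardness of moment subset sum problems~\cite{GGG}. Here a sample reveals the moments only to inverse polynomial accuracy, and we use a different encoding.

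\section{Hierarchical spike and slab IBP and their latent parts}
\subsection{The model}
Write $[n]=\{1,\ldots,n\}$, and $|a|$ for the sum of the coordinates of a vector $a$. Let $\CRM(\rho,B)$ be the law of $\sum s\delta_\omega$, summed over a Poisson process with mean $\rho(s)ds\,B(d\omega)$. For a finite non-atomic measure $G_0$ on a Polish space $\Omega$ and nonzero L\'evy densities $\tau_0,\rho_1,\ldots,\rho_J$, let
\[
B_0\sim\CRM(\tau_0,G_0),\qquad \mu_j\mid B_0\overset{ind}{\sim}\CRM(\rho_j,B_0),\quad j\in[J].
\]
Give each Poisson point $(s,\omega)$ of $\mu_j$ independent marks $A^{(i)}$, $i\in[M_j]$, with probability mass function $G_j(\cdot|s)$ on $\{0,1,2,\ldots\}$. The data $\bZ$ are the measures $Z_j^{(i)}=\sum A^{(i)}\delta_\omega$. We assume that $\int(1-G_j(0|s))\rho_j(s)ds<\infty$ and put
\[
\psi_j=\int_0^\infty\bigl(1-G_j(0|s)^{M_j}\bigr)\rho_j(s)ds,\qquad \kappa=\sum_{j=1}^J\psi_j,\qquad
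\tilde\psi_0(\kappa)=\int_0^\infty(1-e^{-\kappa\lambda})\tau_0(\lambda)d\lambda .
\]
For nonzero vectors $a$ of $M_j$ nonnegative integers, and for $n\ge1$, define
\begin{equation}\label{eq:wc}
w_j(a)=\int_0^\infty\prod_{i=1}^{M_j}G_j(a^{(i)}|s)\rho_j(s)ds,\qquad
c(n)=\int_0^\infty\lambda^ne^{-\kappa\lambda}\tau_0(\lambda)d\lambda .
\end{equation}
Thus $\sum_aw_j(a)=\psi_j$. In the Bernoulli case $\rho_j$ lives on $(0,1)$, and $w_j(a)$ depends only on $m=|a|$. We then write $w_j(m)=\int_0^1s^m(1-s)^{M_j-m}\rho_j(s)ds$.

\begin{rem}
This is the model of~\cite{JLP21}. Marks at the same atom of $B_0$ are added, so the entries of the Bernoulli HIBP are counts. It differs from the construction that places a single beta variable at each atom of $B_0$.
\end{rem}

\subsection{Joint representation of features and parts}
An \emph{observed feature} is a point $\tilde Y\in\Omega$ whose array of entries $\bz=(z_j,j\in[J])$, $z_j=(Z_j^{(i)}(\{\tilde Y\}),i\in[M_j])$, is nonzero. Its parts in group $j$ are the nonzero vectors of marks at $\tilde Y$, listed in uniformly random order. A \emph{decomposition} $\ba$ of $\bz$ consists of lists $(a_{j,1},\ldots,a_{j,n_j})$ of nonzero vectors with sum $z_j$, one list for each $j$. With $n=\sum_jn_j$, set
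\begin{equation}\label{eq:W}
\W(\ba)=c(n)\prod_{j=1}^J\frac1{n_j!}\prod_{l=1}^{n_j}w_j(a_{j,l}),\qquad \Lambda(\bz)=\sum_{\ba}\W(\ba),
\end{equation}
where the sum is over the decompositions of $\bz$. The next statement is a reformulation of~\cite[Theorem~3.1]{JLP21}.

\begin{prop}\label{prop:joint}
The observed features $(\tilde Y_k,\bz_k)$, $k\in[r]$, form a Poisson process with mean $G_0(dy)\Lambda(\bz)$. Hence the likelihood of $\bZ$ is proportional to
\[
e^{-G_0(\Omega)\tilde\psi_0(\kappa)}\prod_{k=1}^r\Lambda(\bz_k)G_0(d\tilde Y_k).
\]
Given $\bZ$, the decompositions of the features into their parts are independent, with laws
\begin{equation}\label{eq:post}
\mathbb{P}(\ba\mid\bz_k)=\W(\ba)/\Lambda(\bz_k).
\end{equation}
\end{prop}
\begin{proof}
At an atom of $B_0$ with mass $\lambda$, the parts in group $j$ form a Poisson process with mean $\lambda w_j$, independently over groups and atoms. The lists $\ba$ therefore have probability $e^{-\kappa\lambda}\lambda^n\prod_j(n_j!)^{-1}\prod_lw_j(a_{j,l})$. By the marking theorem~\cite{King}, the pairs $(\tilde Y,\ba)$ with $n\geq1$ form a Poisson process with mean $G_0(dy)\W(\ba)$ and total mean $G_0(\Omega)\tilde\psi_0(\kappa)$. Now map each $\ba$ to its sum.
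\end{proof}

For example, take one group of two Bernoulli customers and $\bz=(1,1)$. There may be one part or two, and $\Lambda(\bz)=c(1)w_1(2)+c(2)w_1(1)^2$. So even the numbers $n_j$, which enter the likelihood used in~\cite[Section~4.2]{JLP21}, cannot be read from the data.

\section{Distributions given the observed sums}
\subsection{Results for sampling the parts}
By Proposition~\ref{prop:joint} we may treat one feature at a time. Let $\bz$ satisfy $\Lambda(\bz)>0$, let $N$ be the sum of its entries and $D$ the largest entry. A row with entry zero is zero in every part. We delete such rows, and groups with $z_j=0$, while keeping the values~\eqref{eq:wc}. At most $N$ rows remain.

In the Bernoulli case the input consists of $\bz$, the numbers $c(n)$ for $n\in[N]$, and the numbers $w_j(m)$ for $m$ up to the number of remaining rows of group $j$. We take these to be rational, and write $\ell$ for $N$ plus their total binary length.

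\begin{thm}\label{thm:main}
Let $\tau_0,\rho_1,\ldots,\rho_J$ and $\bz$ be arbitrary as above.
\begin{enumerate}
\item[(i)] For any count-valued slabs, one can compute $\Lambda(\bz)$ and draw exactly from~\eqref{eq:post} using
\[
\min\{e^{O(\sqrt N)},\,(N+1)^{O(D)}\}
\]
arithmetic operations, uniform variables and values of~\eqref{eq:wc}.
\item[(ii)] For Bernoulli slabs, one can draw exactly from~\eqref{eq:post} in expected time $\exp(O(\log^2\ell))$. For $0<\varepsilon<1$, one can compute deterministically, in time $\exp(O(\log^2(\ell/\varepsilon)))$, a number $\hat\Lambda$ with $\Lambda(\bz)\le\hat\Lambda\le e^{\varepsilon}\Lambda(\bz)$.
\end{enumerate}
All implied constants are absolute.
\end{thm}

The proof is given in Sections~\ref{sec:gen} and~\ref{sec:ber}.

\begin{rem}
Rationality serves only to count bit operations. If the densities are given analytically, the masses in Lemma~\ref{lem:quad} below are integrals over intervals. For stable-beta and generalized gamma densities they are incomplete beta and gamma functions. The same proof then bounds the number of real operations and such integrals, with $\ell$ equal to $N$ plus the largest of the $|\log w_j(m)|$ and $|\log c(n)|$.
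\end{rem}

\subsection{Posterior and predictive distributions}
Given the parts, the posterior is that of~\cite[Section~3]{JLP21}. Theorem~\ref{thm:main} lets us condition on $\bZ$ alone. Put $\tau_0'(\lambda)=e^{-\kappa\lambda}\tau_0(\lambda)$ and $\rho_j'(s)=G_j(0|s)^{M_j}\rho_j(s)$. Suppose that $M_j'$ further customers arrive in group $j$, and define $w_j',\psi_j'$ from $(\rho_j',M_j')$.

\begin{cor}\label{cor:pred}
For each $k\in[r]$, draw parts $(a_{j,k,l},l\in[n_{j,k}],j\in[J])$ by Theorem~\ref{thm:main}, and put $n_k=\sum_jn_{j,k}$. Then draw independent $\tilde L_k$ and $S_{j,k,l}$ with densities proportional to $\lambda^{n_k}\tau_0'(\lambda)$ and $\prod_iG_j(a^{(i)}_{j,k,l}|s)\rho_j(s)$. The posterior law given $\bZ$ is that of
\[
B_0=B_0'+\sum_k\tilde L_k\delta_{\tilde Y_k},\qquad \mu_j=\mu_j'+\sum_{k,l}S_{j,k,l}\delta_{\tilde Y_k},
\]
with an independent $B_0'\sim\CRM(\tau_0',G_0)$ and conditionally independent $\mu_j'\sim\CRM(\rho_j',B_0)$. Jointly over $i\in[M_j']$ and $j\in[J]$, the further rows have the law of
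\begin{equation}\label{eq:pred}
Z_j'^{(i)}+\sum_{k=1}^r\Bigl[\sum_{l=1}^{n_{j,k}}A^{(i)}_{j,k,l}+\sum_{l=1}^{N_{j,k}}\hat A^{(i)}_{j,k,l}\Bigr]\delta_{\tilde Y_k}.
\end{equation}
Here $A^{(i)}_{j,k,l}\sim G_j(\cdot|S_{j,k,l})$, $N_{j,k}\sim\mathrm{Poisson}(\psi_j'\tilde L_k)$, the vectors $\hat A_{j,k,l}$ have law $w_j'/\psi_j'$, and $Z'$ is a marginal HIBP with parameters $(\tau_0',\rho_j',M_j')$, all conditionally independent.
\end{cor}
\begin{proof}
In a marked Poisson process, the points with zero marks are independent of those with nonzero marks and have the thinned intensity. Applied first to each $\mu_j$ and then to $B_0$, this gives $\rho_j'$ and $\tau_0'$. Bayes' rule gives the two densities. The further marks on the jumps $S_{j,k,l}$, on $\mu_j'$ at the $\tilde Y_k$, and on $\mu_j'$ at the atoms of $B_0'$ give the three terms of~\eqref{eq:pred}.
\end{proof}

The process $Z'$ is sampled as in Proposition~\ref{prop:joint}. When all $M_j=0$ we have $r=0$, and~\eqref{eq:pred} reduces to~\cite[Theorem~3.1]{JLP21}.

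\subsection{Results for general count slabs}\label{sec:gen}
Let $C_j(n;y)$ be the sum of $\prod_lw_j(a_l)$ over the lists of $n$ nonzero vectors with sum $y$. Then
\begin{equation}\label{eq:Q}
\Lambda(\bz)=\sum_{n=1}^Nc(n)\,[\lambda^n]\prod_jQ_j(\lambda),\qquad Q_j(\lambda)=\sum_nC_j(n;z_j)\frac{\lambda^n}{n!},
\end{equation}
where $[\lambda^n]$ extracts a coefficient.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $p_*$ be the number of multisets of elements of $[D]$ with sum at most $N$. Then $p_*\le(N+1)^D$, and $p_*=e^{O(\sqrt N)}$ by the classical bound for integer partitions. Both $w_j(y)$ and $C_j(n;y)$ depend only on the multiset of nonzero coordinates of $y$. We have $C_j(0;y)=\ind_{\{y=0\}}$ and
\[
C_j(n;y)=\sum_{0\ne a\le y}w_j(a)C_j(n-1;y-a).
\]
To evaluate this sum, choose $a^{(1)},a^{(2)},\ldots$ in turn. Record only the two multisets formed by the nonzero $a^{(i)}$ and the nonzero $y^{(i)}-a^{(i)}$ so far, with the number of ways to reach them. There are at most $p_*^2$ records at each step, and the final record determines the summand. All the $C_j$, and then~\eqref{eq:Q}, therefore cost $p_*^3(N+1)^{O(1)}$ operations. Every step adds nonnegative terms. Running the steps backwards, and choosing a term in proportion to its value, draws $n$, then the $n_j$, and then the parts, with law~\eqref{eq:post}.
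\end{proof}

\subsubsection{The beta process case}
For data generated by a beta process the entries are small, and the second bound in (i) is the useful one.

\begin{cor}\label{cor:beta}
Take Bernoulli slabs and fixed $\rho_j(s)=\theta_js^{-1}(1-s)^{\beta_j-1}$, with $\beta_j>0$. Almost surely under the model, as $M=\sum_jM_j\to\infty$, the cost in Theorem~\ref{thm:main}(i) is $\exp(O(\log^{3/2}M))$ for every feature, with a random implied constant.
\end{cor}
\begin{proof}
The number of Poisson points of $\mu_j$ with jump above $s$ is almost surely asymptotic to $\theta_jB_0(\Omega)\log(1/s)$ as $s\downarrow0$. So the ranked jumps satisfy $s_l\le Ce^{-bl}$ for some random $b,C>0$. Given the jumps, a row has total at least $z$ with probability at most
\[
\sum_{l_1<\cdots<l_z}s_{l_1}\cdots s_{l_z}\le\bigl(C/(1-e^{-b})\bigr)^ze^{-bz^2/2}.
\]
The Borel--Cantelli lemma gives $D=O(\sqrt{\log M})$ for all features at once, and $N\le MD$.
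\end{proof}

\subsection{Results for the Bernoulli HIBP}\label{sec:ber}
We first replace the L\'evy measure by a finite mixture. We then sample the jumps from an approximation to their posterior, and remove all approximation error by rejection.

\subsubsection{Reduction to a grid}
In terms of the odds $x=s/(1-s)$, the numbers $w_j(m)$ are moments of a measure on $(0,\infty)$. The $c(n)$ are also moments of such a measure.

\begin{lem}\label{lem:quad}
Let $v(m)=\int x^m\sigma(dx)<\infty$ for $m\in[m_*]$. Let $\mathcal G$ be a geometric progression with ratio $\gamma>1$ from $x_-$ to $x_+$. There are masses $\beta_x\ge0$, $x\in\mathcal G$, such that $\tilde v(m)=\sum_x\beta_xx^m$ satisfies, for $m\in[m_*]$,
\begin{align*}
v(m)\le\tilde v(m)&\le\gamma^mv(m)+\ind_{\{m>1\}}v(1)x_-^{m-1}+\ind_{\{m<m_*\}}v(m_*)x_+^{m-m_*},\\
\tilde v(0)&\le v(1)/x_-+v(m_*)x_+^{-m_*}.
\end{align*}
For rational $v$ and $\mathcal G$, rational masses can be found in polynomial time.
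\end{lem}
\begin{proof}
Move mass at $x\in[x_-,x_+]$ up to the next grid point. Move mass at $x<x_-$ to $x_-$ and multiply it by $x/x_-$, which preserves its first moment. Move mass at $x>x_+$ to $x_+$ and multiply it by $(x/x_+)^{m_*}$, which preserves its moment of order $m_*$. The inequalities follow. They form a feasible linear program in the $\beta_x$.
\end{proof}

\subsubsection{Summaries of Poisson binomial laws}
For a finite multiset $Y\subset(0,\infty)$ with $|Y|$ points, write
\[
F_Y(\tau)=\prod_{y\in Y}(1+\tau y)=\sum_ze_z(Y)\tau^z,\qquad P_{t,Y}(z)=\frac{t^ze_z(Y)}{F_Y(t)},\quad t>0.
\]
Thus $P_{t,Y}$ is the law of a sum of independent Bernoulli variables with odds $ty$. It is log-concave by Newton's inequalities. Define the pseudometric
\[
d_t(Y,Y')=\Bigl|\log\frac{F_Y(t)}{F_{Y'}(t)}\Bigr|+\max_{|\tau|=t}\Bigl|\frac{F_Y(\tau)}{F_Y(t)}-\frac{F_{Y'}(\tau)}{F_{Y'}(t)}\Bigr|.
\]
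Fourier inversion gives $|P_{t,Y}(z)-P_{t,Y'}(z)|\le d_t(Y,Y')$. Since $|F_Y(\tau)|\le F_Y(|\tau|)$, we have for unions of multisets
\begin{equation}\label{eq:subadd}
d_t(Y\cup U,Y'\cup U')\le d_t(Y,Y')+d_t(U,U').
\end{equation}

\begin{lem}\label{lem:key}
Let $2^L\ge6T$. To each multiset of at most $T$ points of $(0,1]$ one can assign a key, computable in polynomial time and taking $2^{O(L^2)}$ values, with the following property. If $Y,Y'$ have the same key, then $|Y|=|Y'|$ and $d_t(Y,Y')\le30T2^{-L}$ for all $0<t\le1$.
\end{lem}
\begin{proof}
Split $Y$ into its points $Y^0$ in $(0,\frac12]$ and $Y^1$ in $(\frac12,1]$. The key records $|Y^0|$, $|Y^1|$ and
\[
\Bigl\lfloor2^L\sum_{y\in Y^0}(2y)^k\Bigr\rfloor,\qquad\Bigl\lfloor2^L\sum_{y\in Y^1}(4y-3)^k\Bigr\rfloor,\qquad k\in[L].
\]
If $|Y^1|\le L$, it also records the multiset of the $\lfloor2^Ly\rfloor$, $y\in Y^1$. These are $O(L)$ integers of $O(L)$ bits.

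Put $\delta=3T2^{-L}\le\frac12$ and let $|\tau|=t\le1$. We have
\[
\log F_{Y^0}(\tau)=\sum_{k\ge1}\frac{(-1)^{k-1}}k(\tau/2)^k\sum_{y\in Y^0}(2y)^k .
\]
For equal keys the two series differ by at most $2^{-L}+2T2^{-L}\le\delta$, both at $\tau$ and at $t$. The normalized values in $d_t$ then differ by at most $e^{2\delta}-1\le4\delta$. So $d_t(Y^0,Y'^0)\le5\delta$.

If $|Y^1|\le L$, pair the points of $Y^1$ and $Y'^1$ within distance $2^{-L}$. Differentiation gives $d_t(\{y\},\{y'\})\le3|y-y'|$, so $d_t(Y^1,Y'^1)\le\delta$ by~\eqref{eq:subadd}. If $|Y^1|>L$, write
\[
1+\tau y=(1+3\tau/4)\bigl(1+\xi(4y-3)\bigr),\qquad\xi=\tau/(4+3\tau).
\]
When $|\xi|\le\frac12$, which includes $\tau=t$, the preceding series argument applies. When $|\xi|>\frac12$, every $y\in(\frac12,1]$ satisfies $|1+\tau y|<3t/4\le(1+ty)/2$. Both normalized values then have modulus at most $2^{-L}$. In all cases $d_t(Y^1,Y'^1)\le5\delta$, and~\eqref{eq:subadd} concludes the proof.
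\end{proof}

\subsubsection{Sampling the jumps}
Fix one group, with entries $z_1,\ldots,z_M\ge1$ whose sum is at most $N$. Up to a factor that is a product over the jumps, the likelihood of a multiset $\nu$ of odds is
\[
E(\nu)=\prod_{i=1}^Me_{z_i}(\nu).
\]
Lemma~\ref{lem:key} controls $e_z(\nu)$ in relative terms only when $z$ is a likely value of $P_{t,\nu}$, and different rows need different $t$. We therefore sweep through the values of $t$, and treat each row when the mode passes its entry.

\begin{prop}\label{prop:sweep}
Let $T\ge\max(100,N)$ be an integer and let $\mathcal G$ be a rational geometric progression with ratio $\gamma=1+1/T$. Let $q$ be a rational probability on $\{0\}\cup\mathcal G$ with $q(0)<1$, and let $\nu$ be the multiset of nonzero values among $T$ independent draws from $q$. There is a function $\hat E$ with $E\le\hat E\le\gamma^2E$ for which one can compute $\E\hat E(\nu)$, and draw $\nu$ from its law reweighted by $\hat E$, together with the value $\hat E(\nu)$. The time, expected in the case of the draw, is $\exp(O(\log^2(T|\mathcal G|)))$ times a polynomial in the input length.
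\end{prop}
\begin{proof}
Extend $\mathcal G$ to a progression $x_0>x_1>\cdots>x_G$ with $x_0\ge2T\max\mathcal G$ and $x_G\le\min\mathcal G/(2T)$. Then $G=|\mathcal G|+O(T\log T)$. Put $t_g=1/x_g$ and $\theta=T^{-4}$, and choose $L=O(\log(TG))$ with $30T2^{-L}\le\theta/G$. All multisets below have at most $T$ points, all in $\mathcal G$. Write $n_g$ for the multiplicity of $x_g$ in $\nu$, and $x_g^{[n]}$ for $n$ copies of $x_g$.

\emph{Step 1: representatives.} For a multiset $Y$ of points below $x_g$, define its lower key at $g$ to be the key of $\{y/x_g:y\in Y\}$. Equal lower keys give $d_t\le\theta/G$ for all $t\le t_g$. For a multiset $X$ of points at least $x_g$, define its upper key at $g$ to be the key of $\{x_g/x:x\in X\}$ together with $\prod_{x\in X}x$. Given $|X|$, this product takes at most $TG+1$ values. The identity
\[
F_X(\tau)=\tau^{|X|}\prod_{x\in X}x\cdot F_{\{1/x:\,x\in X\}}(1/\tau)
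\]
shows that equal upper keys give $d_t\le\theta/G$ for all $t\ge t_g$.

Let $\mathcal X_0=\{\emptyset\}$. Among the multisets $X\cup x_g^{[n]}$ with $X\in\mathcal X_{g-1}$, keep one for each upper key at $g$ that occurs. Call the resulting family $\mathcal X_g$, and let $r_g^+$ map each of these multisets to its representative. Similarly, let $\mathcal Y_G=\{\emptyset\}$, and form $\mathcal Y_{g-1}$ and $r^-_{g-1}$ from the multisets $Y\cup x_g^{[n]}$, $Y\in\mathcal Y_g$, using lower keys at $g-1$. Each family has $2^{O(L^2)}$ members. To $\nu$ associate $X_0=Y_G=\emptyset$ and
\begin{equation}\label{eq:rec}
X_g=r_g^+(X_{g-1}\cup x_g^{[n_g]}),\qquad Y_{g-1}=r_{g-1}^-(Y_g\cup x_g^{[n_g]}),\qquad g\in[G].
\end{equation}
Put $\nu_g=X_g\cup Y_g$. This multiset arises from $\nu$ by $g$ upper replacements at indices at most $g$ and $G-g$ lower replacements at indices at least $g$. Each is valid at $t_g$. Hence $|\nu_g|=|\nu|$ and, by~\eqref{eq:subadd},
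\begin{equation}\label{eq:close}
d_{t_g}(\nu,\nu_g)\le\theta .
\end{equation}

\emph{Step 2: relative accuracy.} Let $P_g=P_{t_g,\nu}$, and let $j_g$ be the smallest mode of $P_{t_g,\nu_g}$. The choice of $x_0$ and $x_G$ gives $j_0=0$ and $j_G=|\nu|$. Put $\theta'=2(T+1)\theta$. Since $\max P_g\ge1/(T+1)$, \eqref{eq:close} gives
\[
P_g(j_g)\ge(1-\theta')\max P_g\ge\frac1{2(T+1)}.
\]
The sequence $j_g$ is nondecreasing. Indeed, $j_g<j_{g-1}$ would imply
\[
\frac1{1-\theta'}\ge\frac{P_g(j_{g-1})}{P_g(j_g)}\ge\gamma\frac{P_{g-1}(j_{g-1})}{P_{g-1}(j_g)}\ge\gamma(1-\theta'),
\]
whereas $\gamma(1-\theta')^2>1$. Moreover $P_g\ge\gamma^{-T}P_{g-1}\ge P_{g-1}/3$. By unimodality, $P_g(z)\ge1/(6(T+1))$ whenever $j_{g-1}<z\le j_g$. For such $z$, \eqref{eq:close} yields
\[
\Bigl|\log\frac{e_z(\nu_g)}{e_z(\nu)}\Bigr|\le\Bigl|\log\frac{F_{\nu_g}(t_g)}{F_\nu(t_g)}\Bigr|+\Bigl|\log\frac{P_{t_g,\nu_g}(z)}{P_g(z)}\Bigr|\le14T\theta .
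\]
Define
\[
\hat E(\nu)=\gamma\,\ind_{\{|\nu|\ge\max_iz_i\}}\prod_{g=1}^G\ \prod_{i:\,j_{g-1}<z_i\le j_g}e_{z_i}(\nu_g).
\]
If the indicator vanishes, so does $E(\nu)$. Otherwise each row occurs exactly once, and $14MT\theta\le\log\gamma$. Thus $E\le\hat E\le\gamma^2E$.

\emph{Step 3: summation.} Form a layered graph whose layer $g$ consists of the pairs $(X,Y)\in\mathcal X_g\times\mathcal Y_g$ with $|X|+|Y|\le T$. Join layers $g-1$ and $g$ by an edge labeled $n_g$ whenever both equations~\eqref{eq:rec} hold. The labels of a path from layer $0$ to layer $G$ determine its $X_g$ forwards and its $Y_g$ backwards. These paths are therefore in bijection with the multisets $\nu$. The probability of $\nu$ is
\[
T!\,\frac{q(0)^{T-|\nu|}}{(T-|\nu|)!}\prod_g\frac{q(x_g)^{n_g}}{n_g!}.
\]
The size $|\nu|$ can be read from the first vertex, and $j_g$ and $\nu_g$ from the vertex in layer $g$. So this probability times $\hat E(\nu)$ is a weight on the first vertex times a product of edge weights. Summing layer by layer computes $\E\hat E(\nu)$, and tracing back draws a path in proportion to its weight. The graph has size $2^{O(L^2)}$. All weights are rational, with a common denominator of polynomial length.
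\end{proof}

\subsubsection{Exact sampling of the parts}
Continue with one group. For a list $\ba=(a_1,\ldots,a_n)$ of nonzero binary vectors with sum $z$, put $\W_w(\ba)=\prod_lw(|a_l|)/n!$ and $Q(w)=\sum_\ba\W_w(\ba)$.

\begin{prop}\label{prop:group}
Let $w(m)$, $m\in[M]$, be positive rational moments of a measure on $(0,\infty)$, and let $\ell$ be $N$ plus their length. Let $0<\varepsilon<1$. In time $\exp(O(\log^2(\ell/\varepsilon)))$ one can compute $\hat Q\in[Q(w),e^\varepsilon Q(w)]$. There is a procedure with the same expected time that outputs each $\ba$ with probability exactly $\W_w(\ba)/\hat Q$, and otherwise reports failure.
\end{prop}
\begin{proof}
Take $T=\lceil100N^2/\varepsilon\rceil$, $\gamma=1+1/T$ and $h=T/2$. Apply Lemma~\ref{lem:quad} with $m_*=M$ and $x_-=w(1)/h$. Choose $x_+$ so large that $w(M)x_+^{-M}\le1$ and $w(M)x_+^{m-M}\le w(m)/T$ for $1\le m<M$. This needs $O(T(\ell+\log T))$ grid points, and gives $\tilde w(0)\le T$ and
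\[
w(m)\le\tilde w(m)\le\gamma^{2m}w^*(m),\qquad w^*(m):=w(m)+\ind_{\{m>1\}}w(1)^mh^{1-m}.
\]

We first bound $Q(\tilde w)$. With $\tau=(\tau_1,\ldots,\tau_M)$, we have $Q(w)=[\tau^z]\exp(\sum_{m\ge1}w(m)e_m(\tau))$. Put $u=w(1)e_1(\tau)$, and write $\preceq$ for coefficientwise order. Since $e_m\preceq e_1^m/m!$,
\[
\exp\Bigl(u+\sum_{m\ge2}w(1)^mh^{1-m}e_m(\tau)\Bigr)\preceq\exp\bigl(h(e^{u/h}-1)\bigr)\preceq\sum_k\frac{u^k}{k!}\prod_{i<k}\Bigl(1+\frac ih\Bigr).
\]
The last step holds because Stirling numbers of the second kind are at most the unsigned ones of the first kind. Multiply by $\exp(\sum_{m\ge2}w(m)e_m(\tau))$ and extract $[\tau^z]$. Only $k\le N$ contributes, so $Q(w^*)\le e^{N^2/T}Q(w)$. Hence $Q(\tilde w)\le e^{3N^2/T}Q(w)$.

Let $q(x)=\beta_x/T$ on the grid, with the remaining mass at $0$. Put $\omega_n=\prod_{i<n}(1-i/T)$ and $\hat Q=\E\hat E(\nu)/\omega_N$. The procedure has three steps.
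\begin{enumerate}
\item Draw $\nu$ by Proposition~\ref{prop:sweep}, and continue with probability $E(\nu)/\hat E(\nu)$.
\item Place the points of $\nu$ and $T-|\nu|$ zeros in $T$ slots, in uniformly random order. Independently for each $i$, select $z_i$ slots with probability proportional to the product of their values. This takes polynomial time by the recursion $e_z(Y\cup\{y\})=e_z(Y)+ye_{z-1}(Y)$. Delete the zero columns of the resulting $M\times T$ binary matrix, leaving a list $\ba$ of $n\le N$ columns.
\item Output $\ba$ with probability $(\omega_N/\omega_n)\W_w(\ba)/\W_{\tilde w}(\ba)\le1$.
\end{enumerate}
The first two steps produce a given matrix with probability $\prod_l\int x^{m_l}q(dx)/\E\hat E(\nu)$, where the $m_l$ are its column sums. The integral is $\tilde w(m_l)/T$ for a nonzero column and $1$ for a zero column. So they produce $\ba$ with probability
\[
\binom TnT^{-n}\frac{\prod_l\tilde w(|a_l|)}{\E\hat E(\nu)}=\frac{\omega_n\W_{\tilde w}(\ba)}{\E\hat E(\nu)},
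\]
and the output probability is $\W_w(\ba)/\hat Q$. In particular $\hat Q\ge Q(w)$. The same expansion gives $\E E(\nu)=\sum_\ba\omega_n\W_{\tilde w}(\ba)\le Q(\tilde w)$. Therefore
\[
\hat Q\le\frac{\gamma^2e^{3N^2/T}}{1-N^2/T}\,Q(w)\le e^\varepsilon Q(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Apply Lemma~\ref{lem:quad} to $c(1),\ldots,c(N)$ with $\gamma=1+1/T$ and $T=\lceil2(N+2)/\varepsilon\rceil$. Choose $x_-,x_+$ so that each of the two additional terms is at most $c(n)/T$. We obtain a mixture $\tilde c(n)=\sum_\lambda\beta_\lambda\lambda^n$ of size polynomial in $\ell/\varepsilon$, with $c\le\tilde c\le e^{\varepsilon/2}c$ on $[N]$.

For each grid point $\lambda$ and each of the at most $N$ groups, apply Proposition~\ref{prop:group} to $\lambda w_j$ with accuracy $\varepsilon/(2N)$. Since $Q(\lambda w_j)=Q_j(\lambda)$, this gives approximations $\hat Q_j(\lambda)$. By~\eqref{eq:Q},
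\[
\hat\Lambda:=\sum_\lambda\beta_\lambda\prod_j\hat Q_j(\lambda)\in[\Lambda(\bz),e^\varepsilon\Lambda(\bz)].
\]
Choose $\lambda$ in proportion to its term, and run the procedures for the groups independently. If all succeed, with $n$ parts in total, accept with probability $c(n)/\tilde c(n)$. A decomposition $\ba$ is accepted with probability
\[
\frac1{\hat\Lambda}\sum_\lambda\beta_\lambda\lambda^n\prod_j\W_{w_j}(\ba_j)\,\frac{c(n)}{\tilde c(n)}=\frac{\W(\ba)}{\hat\Lambda},
\]
where $\ba_j$ is its list in group $j$. Take $\varepsilon=\frac12$ and repeat until acceptance. The result has law~\eqref{eq:post}, and the expected number of rounds is at most $e^{1/2}$.
\end{proof}

\section{Lower bounds for conditional sampling}
The randomized exponential time hypothesis (ETH) states that, for some $s>0$, no bounded-error randomized algorithm decides satisfiability of 3-CNF formulas with $v$ variables in time $O(2^{sv})$. By the sparsification lemma~\cite{IPZ}, one may equivalently let $v$ be the \emph{size} of the formula, that is, its number of occurrences of literals. At a linear cost in size, one may also assume that each variable occurs at most three times.

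Say that an algorithm \emph{solves} the conditional problem if it approximates $\Lambda(\bz)$ within a factor $2$ with probability $3/4$, or if it samples from a law within total variation distance $1/4$ of~\eqref{eq:post}.

\begin{thm}\label{thm:lower}
Assume ETH. There is $c_*>0$ such that the following hold, even for $J=1$ and $\tau_0(\lambda)=\lambda^{-1}e^{-\lambda}$.
\begin{enumerate}
\item[(i)] No algorithm solves the conditional problem in expected time $O(\exp(c_*\sqrt N))$ for all count-valued slabs. This is so even when $G_1$ and $\rho_1$ are step functions of $s$ with rational descriptions of length polynomial in $N$.
\item[(ii)] No algorithm solves it in expected time $O(\exp(c_*\log^2\ell))$ for all Bernoulli HIBP. This is so even when $\rho_1$ is a rational step function whose description is included in the input.
\end{enumerate}
\end{thm}

For this $\tau_0$ we have $c(n)=(n-1)!/(1+\kappa)^n$. In both proofs the algorithm is stopped at ten times the bound on its expected time. It then still gives the right answer with probability above $0.6$, which can be amplified.

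\subsection{The case of general count slabs}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
The usual reduction from satisfiability to vertex cover gives a graph whose number $M$ of edges is linear in the size of the formula. Let the vertex set be $[V]$, with no isolated vertices, so that $V\le2M$. Put $\rho_1=\zeta:=2^{-M^3}$ on $(0,V]$. For $s\in(v-1,v]$, let $G_1(\cdot|s)$ put mass $\frac12$ at $0$ and spread the rest uniformly over the values $M+i$ for which edge $i$ contains $v$. Take $z_i=M+i$ for $i\in[M]$. Then $N\le2M^2$.

Two nonzero marks have sum above $2M$. The decompositions of positive weight are therefore the ordered partitions of the edges into stars. There are at most $M^M$ of them, and their least number of parts is the vertex cover number $n_*$. Each positive $w_1(a)$ lies between $\zeta(2M)^{-M}$ and $2M\zeta$. So a decomposition with $n$ parts has weight $\zeta^ne^{\pm O(M^2\log M)}$. For large $M$, an approximation of $\Lambda(\bz)$ determines $n_*$, and a draw from~\eqref{eq:post} has $n_*$ parts with probability $1-o(1)$. For small $c_*$ this contradicts ETH.
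\end{proof}

\subsection{An encoding by polynomials}
In the Bernoulli case we must fit a formula of size about $d^2$ into a data set of size $e^{O(d)}$. We first encode it in $O(d)$ integers of $O(d)$ bits, subject to moment equations. We use two published facts.
\begin{enumerate}
\item[(F1)] If $R(n)$ counts the representations of $n$ as a sum of two primes, then $\sum_{n\le x}R(n)^2=O(x^3/\log^4x)$; see~\cite[Chapter~7]{Nat}.
\item[(F2)] A bipartite graph with two sides of size $n$ and $\alpha n^2$ edges has subsets $A,B$ of its two sides, of size at least $\alpha n/8$, with at least $2^{-12}\alpha^5n^2$ paths of length three between each vertex of $A$ and each vertex of $B$. This result of Sudakov, Szemer\'edi and Vu is~\cite[Lemma~5.2]{FS}. We use it for fixed $\alpha$ and large $n$.
\end{enumerate}

\begin{lem}\label{lem:enc}
There is $\delta>0$ with the following property. Let $d$ be large and $K=8d$. Consider a 3-CNF formula of size at most $\delta d^2$ in which each variable occurs at most three times. In time $e^{O(d)}$, and with probability $1-O(1/d)$, one can construct sets $U_0,\ldots,U_{K-1}$ of integers in $[-2^{10d},2^{10d}]$ such that, writing $u(x)=\sum_ku_kx^k$ for $u\in\prod_kU_k$:
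\begin{enumerate}
\item[(a)] if the formula is satisfiable, then some $u(x)$ is divisible by $(1-x)^{4d}$;
\item[(b)] from any $u$ with $u(x)$ divisible by $(1-x)^{3d}$, one can read off a satisfying assignment.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal P$ be the set of primes in $(2d,3d]$, so that $|\mathcal P|\sim d/\log d$. Call $0,\ldots,K-1$ \emph{nodes}. For $0\le r<2d$ and $p\in\mathcal P$, the \emph{channel} $(r,p)$ consists of the nodes $r,r+p,r+2p$. For fixed $p$, different channels lie in different residue classes modulo $p$. Each channel will carry a word of $b=\lfloor\log_3d\rfloor$ bits.

\emph{Routing.} Let $\Delta(h)$ count the pairs $(p,p')\in\mathcal P^2$ with $p-p'=h$. Call $h$ \emph{popular} if $\Delta(h)\ge|\mathcal P|^2/(4d)$. Popular values account for at least half of all pairs, and $\sum_h\Delta(h)^2=O(d^3/\log^4d)$ by (F1). By the Cauchy--Schwarz inequality there are $\Omega(d)$ popular values, all with $|h|<d$. On two copies of $\{0,\ldots,2d-1\}$, join $r$ to $r'$ when $r'-r$ is popular. This graph has $\Omega(d^2)$ edges. Find sets $A,B$ as in (F2) by exhaustive search.

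Give the variables homes in $A$ and the clauses homes in $B$, as evenly as possible. Each node is then the home of $O(\delta d)$ occurrences. Independently for each occurrence, choose uniformly a path of length three from the home of the variable to the home of the clause. For each step $r\to r'$ of the path, choose uniformly a pair $(p,p')$ with $r+p=r'+p'$. The occurrence \emph{uses} the channels $(r,p)$ and $(r',p')$. Its channels form a chain from one home to the other, in which consecutive channels share a node.

The expected number of steps between two given nodes is $O(\delta)$. For first and last steps, $O(\delta d)$ occurrences each contribute $O(1/d)$. For middle steps, $O(\delta d^2)$ occurrences each contribute $O(1/d^2)$. A step can use the channel $(r,p)$ only if it joins $r$ to some $r+p-p'$, and it then does so with probability at most $4d/|\mathcal P|^2$. The expected number of occurrences using a channel is thus $\mu=O(\delta d/|\mathcal P|)=O(\delta b)$. By independence, more than $b$ of them use it with probability at most $(e\mu/b)^b\le d^{-3}$, if $\delta$ is small. So with probability $1-O(1/d)$ no channel is used by more than $b$ occurrences. In each channel, label one bit position by each variable that uses it.

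\emph{The sets $U_k$.} For $\sigma\in\{0,1\}^b$, put $\langle\sigma\rangle=\sum_{i=0}^{b-1}\sigma_i3^i<d/2$. Let $(\chi_0,\chi_1,\chi_2)=(1,-2,1)$. An integer $u_k$ with $|u_k|\le2^{10d}$ belongs to $U_k$ if the following hold.
\begin{itemize}
\item If $k=r+jp$ is a node of the channel $(r,p)$, then $u_k\equiv\chi_j\langle\sigma\rangle\pmod p$ for some word $\sigma$. This word is unique, and we say that $k$ sees it. For the other $p\in\mathcal P$, $u_k\equiv0\pmod p$.
\item Among the bits seen by $k$, those with the same label agree, and they satisfy all clauses with home $k$.
\end{itemize}

For (b), let $p\in\mathcal P$. As $p\le3d$, the polynomial $1-x^p\equiv(1-x)^p$ divides $u(x)$ modulo $p$. Hence the $u_k$ sum to zero modulo $p$ over each residue class. The words $\sigma,\sigma',\sigma''$ seen by the three nodes of a channel therefore satisfy $\langle\sigma\rangle+\langle\sigma''\rangle\equiv2\langle\sigma'\rangle$. Both sides lie in $[0,p)$, so they are equal. Comparing digits in base $3$ gives $\sigma=\sigma'=\sigma''$. The value of each variable at its home thus passes unchanged along its chains, and these values satisfy every clause.

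For (a), fill the labeled positions from a satisfying assignment and the others with zeros. This gives words $\sigma_{r,p}$. The polynomial $\sum_r\langle\sigma_{r,p}\rangle x^r(1-x^p)^2$ has degree below $8d$. Since $2p>4d$, it equals $(1-x)^{4d}v_p(x)$ modulo $p$ for some $v_p$ of degree below $4d$. By the Chinese remainder theorem, choose $v(x)$ of degree below $4d$, with coefficients in $[0,\prod_{p\in\mathcal P}p)$ and $v\equiv v_p\pmod p$ for all $p$. Then $u(x)=(1-x)^{4d}v(x)$ has the required residues. Its coefficients are at most $2^{4d}4^{3d}=2^{10d}$ in absolute value.
\end{proof}

\subsection{The case of the Bernoulli HIBP}
We now turn the sets $U_k$ into a L\'evy density. We may assume them nonempty, since otherwise the formula is unsatisfiable. Let $d$ be even, and let $t$ be the reciprocal of a large integer. Until the final proof, implied constants do not depend on $t$. Put
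\[
\eta=t^{4d},\qquad\epsilon=\eta^2t^{7d/2},\qquad y_k^0=1+k/K,\qquad
I_{k,u}=\Bigl\{y_k^0+\frac\eta K(u+\theta):0\le\theta\le\eta\Bigr\},\quad u\in U_k .
\]
For small $t$ these intervals are disjoint and lie in $[\frac12,3]$. Map $y$ to the jump $s=ty/(1+ty)$. Let $\rho_1$ be the probability density that is constant on the image of each $I_{k,u}$ and gives these images equal mass. If the jumps at a feature correspond to the multiset $Y$, then its entries are independent with law $P_Y:=P_{t,Y}$.

Let $Y^0=\{y^0_0,\ldots,y^0_{K-1}\}$. The data $\bz$ have $\lfloor t^{-17d}P_{Y^0}(z)\rfloor$ entries equal to $z$, for $0\le z\le K$. Let $M$ be the number of entries and $\hat P$ their empirical law. Since $P_{Y^0}(z)\ge2^{-K}t^z$, for small $t$ we have
\begin{equation}\label{eq:round}
|P_{Y^0}(z)/\hat P(z)-1|\le\eta^2\quad(0\le z\le K),\qquad t^{-17d}/2\le M\le t^{-17d}.
\end{equation}
The likelihood of $Y$ is $L_0\exp(-M\,\KL(\hat P\|P_Y))$, where $L_0=\prod_i\hat P(z_i)$ and $\KL$ is the Kullback--Leibler divergence. Say that $Y$ \emph{encodes} $u\in\prod_kU_k$ if it consists of exactly one point $y_k\in I_{k,u_k}$ for each $k$.

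\begin{lem}\label{lem:gap}
There is $t_0>0$ such that the following hold for $t\le t_0$, large $d$, and finite multisets $Y$ in the union of the intervals.
\begin{enumerate}
\item[(a)] If $Y$ encodes $u$ and $(1-x)^{4d}$ divides $u(x)$, then $\KL(\hat P\|P_Y)\le\epsilon/2$.
\item[(b)] If $\KL(\hat P\|P_Y)\le\epsilon$, then $Y$ encodes some $u$, and $(1-x)^{3d}$ divides $u(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use that $(1-x)^m$ divides $u(x)$ exactly when $\sum_ku_kf(k)=0$ for all polynomials $f$ of degree below $m$.

(a) The ratio $R(z)=e_z(Y)/e_z(Y^0)$ is a weighted average of products of $z$ factors $y_k/y_k^0$. Hence $|R(z)-1|\le e^{O(d)}\eta$, and
\[
R(z)=1+\frac\eta K\sum_ku_k\frac{e_{z-1}(Y^0\setminus\{y_k^0\})}{e_z(Y^0)}+O(e^{O(d)}\eta^2).
\]
Here $e_{z-1}(Y^0\setminus\{y_k^0\})=\sum_{j<z}(-y_k^0)^je_{z-1-j}(Y^0)$ is a polynomial in $k$ of degree below $z$. The sum therefore vanishes for $z\le4d$. By~\eqref{eq:round}, $R'=RP_{Y^0}/\hat P$ satisfies $|R'-1|\le e^{O(d)}\eta^2$ for $z\le4d$, and $|R'-1|\le e^{O(d)}\eta\le\frac12$ for all $z\le K$. Also $\hat P(z>4d)\le e^{O(d)}t^{4d}$. As $R'$ is proportional to $P_Y/\hat P$, taking expectations under $\hat P$ gives
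\[
\KL(\hat P\|P_Y)=\log\E R'-\E\log R'\le\E(R'-1)^2\le e^{O(d)}(\eta^4+\eta^2t^{4d})\le e^{O(d)}t^{d/2}\epsilon .
\]
This is at most $\epsilon/2$ for small $t$.

(b) Write $\vartheta$ for any quantity bounded by $e^{O(d)}\eta t^{d/4}$. We have $(\sqrt{P_Y(z)}-\sqrt{\hat P(z)})^2\le\epsilon$, and $\hat P(z)\ge e^{-O(d)}t^{3d}$ for $z\le3d$. So $|P_Y(z)/P_{Y^0}(z)-1|\le\vartheta$ for these $z$. Dividing by the case $z=0$ gives
\[
|e_z(Y)/e_z(Y^0)-1|\le\vartheta,\qquad z\le3d .
\]
In particular $|Y|=O(K)$, from $z=1$. On power series modulo $\tau^{3d+1}$, use the submultiplicative norm $\|f\|=\sum_{j\le3d}|f_j|4^{-j}$. Then $\|F_Y-F_{Y^0}\|\le\vartheta$ and $\|1/F_{Y^0}\|\le2^K$, so $\|\log F_Y-\log F_{Y^0}\|\le\vartheta$. The coefficient of $\tau^j$ in $\log F_Y$ is $\pm\sum_{y\in Y}y^j/j$. Consequently
\begin{equation}\label{eq:test}
\Bigl|\sum_{y\in Y}g(y)-\sum_kg(y_k^0)\Bigr|\le\vartheta
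\end{equation}
for every polynomial $g$ of degree at most $3d$ with $g(0)=0$ and coefficients bounded by $e^{O(d)}$. For such $g$, the first two derivatives are bounded by $e^{O(d)}$ on $[0,3]$.

Let $n_k$ count the points of $Y$ in $\bigcup_uI_{k,u}$. Apply~\eqref{eq:test} to $g(y)=\binom{Ky}j$, $j\in[3d]$, whose coefficients are at most $2^{K+j}$. The integer $\sum_k(n_k-1)\binom{K+k}j$ has absolute value at most $\vartheta+e^{O(d)}\eta<1$, and so it vanishes. It follows that
\[
V(x)=\sum_k(n_k-1)(K+k)x^k
\]
is divisible by $(1-x)^{3d}$. Since $V(1)=0$ and $n_k\ge0$, the absolute values of its coefficients sum to at most $4K^2$.

We claim that $V=0$, by a classical norm argument; see~\cite{BEK} for sharper bounds on multiple zeros at $1$. Suppose not. The cyclotomic polynomials of prime order $q\le K^{2/3}$ have total degree above $K$, so one of them does not divide $V$. For that $q$, the product of $V(\zeta)$ over the primitive $q$th roots of unity is a nonzero integer. It is divisible by $\prod_\zeta(1-\zeta)^{3d}=q^{3d}$, and its absolute value is at most $(4K^2)^{K^{2/3}}$. This is impossible for large $d$. Thus every $n_k=1$, and $Y$ encodes some $u$.

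Finally apply~\eqref{eq:test} to $g(y)=\int_0^y\binom{K(s-1)}jds$ for $0\le j<3d$. Its coefficients are at most $2^{2K+j}$, and $g'(y_k^0)=\binom kj$. Taylor's formula gives
\[
\Bigl|\sum_ku_k\binom kj\Bigr|\le\frac K\eta\bigl(\vartheta+e^{O(d)}\eta^2\bigr)\le e^{O(d)}t^{d/4}<1 .
\]
These integers vanish, so $(1-x)^{3d}$ divides $u(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Fix a small $t$. Given a formula of large size $v$, take the least even $d$ with $\delta d^2\ge v$, and construct $\rho_1$ and $\bz$ as above. There are $e^{O(d)}$ intervals and $e^{O(d)}$ rows. The numbers $w_1(m)$, $\kappa$ and $c(n)$ are rational, and the whole input is computed in time $e^{O(d)}$. In particular $\log^2\ell=O(v)$.

Let $\Pi$ be the law of a Poisson process of jumps with mean $\lambda\rho_1$, integrated against $\tau_0(\lambda)d\lambda$ and restricted to nonempty multisets. Its total mass is $\tilde\psi_0(1)=\log2<1$, and
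\[
\Lambda(\bz)=L_0\int e^{-M\KL(\hat P\|P_Y)}\,\Pi(dY).
\]
After normalization, the measure being integrated is the posterior law of all the jumps at the feature.

Call $Y$ \emph{good} if it encodes some $u$ with $(1-x)^{3d}$ dividing $u(x)$. By Lemma~\ref{lem:gap}(b), the other multisets contribute at most $L_0e^{-M\epsilon}$. If the formula is unsatisfiable, Lemma~\ref{lem:enc}(b) shows that there are no good multisets. If it is satisfiable, take $u$ from Lemma~\ref{lem:enc}(a). With $I$ the number of intervals, the multisets encoding $u$ have $\Pi$-measure $(K-1)!\,2^{-K}I^{-K}\ge e^{-O(d^2)}$. By Lemma~\ref{lem:gap}(a) they contribute at least $L_0e^{-M\epsilon/2-O(d^2)}$. Since $M\epsilon\ge t^{-11d/2}/2$, this exceeds $L_0e^{-M\epsilon}$ by a factor tending to infinity. An approximation of $\Lambda(\bz)$ thus decides satisfiability. Moreover, in the satisfiable case $Y$ is good with posterior probability $1-o(1)$.

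It remains to pass from the parts to $Y$. Given a draw from~\eqref{eq:post}, draw for each part the interval containing its jump, as in Corollary~\ref{cor:pred}. The probabilities are rational and computable in time $e^{O(d)}$. All jumps are at least $t/3$, and the posterior mean of $\tilde L$ is at most $N\le KM$. By the same corollary, the expected number of jumps at the feature that belong to no part is at most $KM(1-t/3)^M=o(1)$. So for a satisfiable formula the intervals drawn identify a good $Y$ with probability $1-o(1)$. Lemma~\ref{lem:enc}(b) then gives an assignment, which we check. An approximate sampler loses at most $1/4$ in this probability.

Either kind of algorithm therefore decides satisfiability in time $e^{O(\sqrt v)}+e^{O(c_*v)}$. For small $c_*$ this contradicts ETH.
\end{proof}

\begin{rem}
The density $\rho_1$ in this proof depends on the formula. Theorem~\ref{thm:lower} therefore does not exclude a polynomial-time sampler for a fixed beta or stable-beta density. We leave that question open; Theorem~\ref{thm:main} and Corollary~\ref{cor:beta} are the best bounds we have for it. For negative binomial slabs we have proved only Theorem~\ref{thm:main}(i), which need not be optimal for that subclass. Continuous slabs are not treated here.
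\end{rem}

\end{document}
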